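\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\dn}{d^{\nabla}}

\title[Hilbert's theorem at finite bending energy]{Hilbert's theorem for closed surfaces \\ of finite bending energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

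\begin{document}

\begin{abstract}
Let $\Sigma$ be a closed hyperbolic surface. We prove that $\Sigma$ has no isometric immersion of class $W^{2,2}$ into a flat three-torus or a round three-sphere, although at this regularity the Gauss map may branch and the classical obstructions disappear. We also show that a complete hyperbolic surface immersed in $\R^{3}$ with bounded principal curvatures satisfies a linear isoperimetric inequality, and that the Gauss curvature of a periodic surface with bounded principal curvatures stays a definite distance away from $-1$, independently of the genus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A theorem of Hilbert (\cite{Hil}) says that a complete surface of curvature $-1$ has no smooth isometric immersion into $\R^{3}$. This remains true for immersions of class $C^{2}$ (\cite{Efi}) and fails for those of class $C^{1}$ (\cite{Kui}). The class that is natural in the theory of thin sheets and membranes is $W^{2,2}$, where the bending energy is locally finite. There, and already in the smaller class $C^{1,1}$, the classical proofs break down. Negatively curved surfaces with isolated irregular points were studied by Rozendorn (\cite{Roz}). More recently, Gemmer and Venkataramani (\cite{GV}) and Shearman and Venkataramani (\cite{SV}) built $C^{1,1}$ isometric immersions of large hyperbolic discs with \emph{branch points}, from which more than four asymptotic rays issue. The model for such a point is the function $y(\sqrt{3}x-y)$ on a sector of angle $\pi/3$, extended to the plane by odd reflections: it is $C^{1,1}$, its Hessian has constant negative determinant, and its gradient is two-to-one.

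Branch points change the problem most visibly for closed surfaces. A closed $C^{2}$ surface of curvature $K<c$ in a three-manifold of constant curvature $c$ carries a field of principal directions, so its Euler characteristic vanishes. Branch points can absorb the Euler characteristic, as the flat points of a triply periodic minimal surface do. This leaves the following question: \emph{can a closed hyperbolic surface be realised, with finite bending energy, in a flat torus or in a round sphere?} In the flat case one is asking for a triply periodic surface of uniform Gauss curvature. That there is none is the premise of the theory of frustration in bicontinuous membrane phases (\cite{SC}). To our knowledge, the answer was not known even for $C^{1,1}$ immersions that are piecewise analytic.

\medskip
In this paper we answer the question, in every space form and with no assumption on the singular set:

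\begin{main}\label{thmA}
Let $\Sigma$ be a closed surface with a metric of constant curvature $K$. If $\Sigma$ admits an isometric immersion of class $W^{2,2}$ into a complete three-manifold of constant curvature $c>K$, then $K=0$.
\end{main}

The exception is necessary because of the flat tori in $\s^{3}$. The idea of the proof is the following. The classical transformation of Lie (see \cite{Bob}) stretches one family of asymptotic lines by a factor $\lambda$, shrinks the other, and preserves both the area and the mean curvature. For large $\lambda$, any fixed measurable function, in particular the mean curvature, becomes almost constant along the stretched lines. This allows us to divide the mean curvature out of the equations and to obtain, as a weak limit, a piece of minimal surface of constant non-zero curvature. Its Hopf differential cannot exist.

The passage to the limit is an instance of the weak continuity of the Gauss--Codazzi equations (\cite{CSW}). Playing a measurable function against long and thin rectangles of fixed area is an idea from other fields: it appears in Roth's theorem on irregularities of distribution (\cite{Rot}) and in Furstenberg's work on skew products (\cite{Fur}).

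\medskip
When the principal curvatures are bounded, compactness can be replaced by stationarity. Let $\M_{\Lambda}$ be the space of $C^{1,1}$ isometric immersions $\h^{2}\to\R^{3}$ with principal curvatures in $[-\Lambda,\Lambda]$, modulo rigid motions. The group $G$ of orientation-preserving isometries of $\h^{2}$ acts on it by precomposition.

\begin{main}\label{thmB}
There is no $G$-invariant Borel probability measure on $\M_{\Lambda}$.
\end{main}

From this we deduce an inequality for surfaces of variable curvature and arbitrary topology.

\begin{main}\label{thmC}
For every $\Lambda>0$ there is $\epsilon=\epsilon(\Lambda)>0$ with the following property. Let $\Sigma$ be a complete Riemannian surface with a $C^{1,1}$ isometric immersion into a complete flat three-manifold, whose principal curvatures lie in $[-\Lambda,\Lambda]$. Then
\[
	\epsilon\int_{\Sigma}\varphi\,dA\leq\int_{\Sigma}|\nabla\varphi|\,dA+\int_{\Sigma}|K+1|\,\varphi\,dA
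\]
for every compactly supported Lipschitz function $\varphi\geq0$.
\end{main}

Even for smooth immersions this does not follow from Hilbert's theorem by compactness, because limits are only $C^{1,1}$. A first application is a quantitative form of frustration, which is uniform in the genus and in the lattice of periods.

\begin{main}\label{thmD}
Let $\Sigma$ be a closed smooth surface of negative Euler characteristic immersed in a flat three-torus, and let $\overline{K}=2\pi\chi(\Sigma)/\Area(\Sigma)$. If the principal curvatures are at most $\Lambda|\overline{K}|^{1/2}$ in absolute value, then
\[
	\frac{1}{\Area(\Sigma)}\int_{\Sigma}|K-\overline{K}|\,dA\geq\epsilon(\Lambda)\,|\overline{K}| \ .
\]
\end{main}

A second one is Hilbert's theorem for $C^{1,1}$ surfaces of positive thickness, including those of infinite genus.

\begin{main}\label{thmE}
No complete hyperbolic surface admits a $C^{1,1}$ isometric embedding into $\R^{3}$ with bounded principal curvatures and an embedded tubular neighbourhood of fixed width.
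\end{main}

The method has two limits. The constant $\epsilon(\Lambda)$ comes from a compactness argument and is not explicit. Moreover, we obtain no obstruction to $C^{1,1}$ immersions of $\h^{2}$ itself, since $\h^{2}$ satisfies a linear isoperimetric inequality.

\subsection*{Outline of the paper}
Section \ref{sec:background} collects the analytic tools and rewrites the Gauss--Codazzi equations in terms of a pair of one-forms. In Section \ref{sec:developing} we explain how to move such a pair to the sphere or to the hyperbolic plane. The main local estimate is obtained in Section \ref{sec:minimal}. Theorem \ref{thmA} is proved in Section \ref{sec:closed} and Theorem \ref{thmB} in Section \ref{sec:stationary}. The remaining results are deduced in Section \ref{sec:application}.

\section{Background material}\label{sec:background}
Surfaces are connected and without boundary, and their metrics are smooth unless cone points are mentioned. The classes $C^{1,1}$ and $W^{2,2}$ are understood locally. Rigid motions preserve the orientation.

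Let $(L,\nabla)$ be a Hermitian line bundle with a smooth unitary connection over an oriented surface. In a local unit frame $\nabla=d+i\omega$ with $\omega$ real, and $\Omega=d\omega$ is a globally defined two-form. If $\gamma$ and $\gamma'$ are $L$-valued one-forms, $\gamma\wedge\bar{\gamma}'$ is an ordinary complex two-form. The equation $\dn\gamma=\zeta$ is meant weakly: in a local frame,
\begin{equation}\label{eq:weak}
	\int(d\psi-i\psi\omega)\wedge\gamma=-\int\psi\,\zeta\qquad\text{for all }\psi\in C^{\infty}_{c} \ .
\end{equation}
The main example is $L=T\Sigma$ with the Levi-Civita connection, where $i$ is the rotation by $\pi/2$. Endomorphisms of $T\Sigma$ are then $L$-valued one-forms. Writing $e$ for the identity, we have
\[
	\Omega=-K\,dA \ , \qquad \dn e=0 \ , \qquad e\wedge\bar{e}=-2i\,dA \ .
\]

\subsection{Immersions of finite bending energy}\label{subsec:immersions}
Let $M$ be a complete three-manifold of constant curvature $c$ and let $r:\Sigma\to M$ be a $W^{2,2}$ isometric immersion. It lifts to a map $\tilde{r}:\tilde{\Sigma}\to\tilde{M}$ that is equivariant under a representation of $\pi_{1}(\Sigma)$ in the isometry group of $\tilde{M}$. After passing to a cover of degree at most four, we can assume that $\Sigma$ is oriented and that the representation preserves the orientation. We will always do so. The unit normal $N$ is then well-defined and of class $W^{1,2}$, and the shape operator $B$ lies in $L^{2}_{\loc}$. It is self-adjoint and satisfies
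\begin{equation}\label{eq:GC}
	\dn B=0 \ , \qquad \det B=K-c \ .
\end{equation}
Indeed, a local orthonormal frame of $\Sigma$ together with $N$ gives a map $F$ into the matrix group of isometries of $\tilde{M}$. Both $F$ and $F^{-1}$ are locally bounded and $W^{1,2}$, so $a=F^{-1}dF$ lies in $L^{2}_{\loc}$ and $da=d(F^{-1})\wedge dF=-a\wedge a$ as distributions. The entries of this identity are read as in the smooth case.

\subsection{Three analytic tools}
The first one is the integration of flat connections with rough coefficients, due to Mardare in the bounded case and to Litzinger in the critical case.

\begin{teo}[\cite{Mar}, \cite{Lit}]\label{teo:pfaff}
Let $a$ be a matrix-valued one-form on an open disc $U$ with $da+a\wedge a=0$ as distributions.
\begin{enumerate}[i)]
	\item If $a\in L^{\infty}_{\loc}$, the system $dF=Fa$ has a locally Lipschitz invertible solution.
	\item If $a\in L^{2}$ takes values in $\mathfrak{so}(3)$, it has a solution in $W^{1,2}_{\loc}(U,\SO(3))$.
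\end{enumerate}
In both cases the solution is unique up to left multiplication by a constant.
\end{teo}

The second one concerns maps of finite distortion.

\begin{teo}[\cite{GHP}, \cite{IS}]\label{teo:stoilow}
Let $f\in W^{1,2}_{\loc}(U,\s^{2})$ and suppose that $f^{*}dA$ agrees almost everywhere with a smooth nowhere vanishing two-form. Then $f$ is continuous, and locally it is a homeomorphism followed by a non-constant holomorphic map.
\end{teo}

Continuity is proved in \cite{GHP} for all $W^{1,2}$ maps of finite distortion into a closed oriented surface. The factorisation is proved in \cite{IS} for planar $W^{1,2}$ maps whose distortion $|df|^{2}/|\det df|$ is integrable, which holds locally here. We will also use that the change of variables formula holds for planar $W^{1,2}$ homeomorphisms (see \cite{HK}).

The third one is the div-curl lemma of Murat and Tartar.

\begin{lemma}[\cite{Mur}]\label{lm:divcurl}
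Suppose that the one-forms $\gamma_{n}$ and $\gamma_{n}'$ converge weakly in $L^{2}(U)$ to $\gamma$ and $\gamma'$, and that $d\gamma_{n}$ and $d\gamma_{n}'$ are bounded in $L^{2}(U)$. Then $\gamma_{n}\wedge\gamma_{n}'\to\gamma\wedge\gamma'$ as distributions.
\end{lemma}

\subsection{Asymptotic pairs}
From now on we only consider bundles $(L,\nabla)$ for which $\Omega$ vanishes nowhere. An \emph{asymptotic pair} consists of two $L$-valued one-forms $\alpha,\beta\in L^{2}_{\loc}$ such that
\begin{equation}\label{eq:pair}
	\dn\alpha=\dn\beta=0 \ , \qquad \alpha\wedge\bar{\alpha}=\beta\wedge\bar{\beta}=0 \ , \qquad \alpha\wedge\bar{\beta}=(H-i)\,\Omega
\end{equation}
for some real function $H$, which we call the \emph{mean curvature} of the pair. The definition involves no metric on the surface. For a smooth immersion, the kernels of the forms given by the next lemma are the two asymptotic directions.

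\begin{lemma}\label{lm:pair}
Let $\Sigma$ have constant curvature $K\neq0$, and let $A\in L^{2}_{\loc}$ be a self-adjoint endomorphism of $T\Sigma$ with $\dn A=0$ and $\det A=-1$. Then
\[
	\alpha=\tfrac{1}{2}(e+iA) \ , \qquad \beta=-\tfrac{K}{2}(e-iA)
\]
form an asymptotic pair with $H=\frac{1}{2}\operatorname{tr}A$. If $K=-1$, then $\alpha+\beta=e$.
\end{lemma}
\begin{proof}
Both forms are closed. In a local frame $A=He+q\bar{e}$ with $H$ real and $H^{2}-|q|^{2}=-1$. Hence $A\wedge\bar{A}=2i\,dA$ and $A\wedge\bar{e}=e\wedge\bar{A}=-2iH\,dA$. Expanding, we find
\[
	(e\pm iA)\wedge\overline{(e\pm iA)}=0 \qquad\text{and}\qquad (e+iA)\wedge\overline{(e-iA)}=4(H-i)\,dA \ . \qedhere
\]
\end{proof}

For $\kappa=\pm1$, a \emph{coframe of curvature $\kappa$} is an $L$-valued one-form $\theta\in L^{2}_{\loc}$ such that
\begin{equation}\label{eq:coframe}
	\dn\theta=0 \ , \qquad \tfrac{i}{2}\,\theta\wedge\bar{\theta}=-\kappa\,\Omega \ .
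\end{equation}
At almost every point, $\theta$ is a real linear isomorphism from the tangent plane to the fibre of $L$. In this language, Lie's transformation replaces $(\alpha,\beta)$ with $(\lambda\alpha,\lambda^{-1}\beta)$, which is an asymptotic pair with the same mean curvature.

\begin{lemma}\label{lm:lie}
Let $(\alpha,\beta)$ be an asymptotic pair, $\lambda>0$ and $\kappa=\pm1$. Then
\[
	\theta=\lambda\alpha-\kappa\lambda^{-1}\beta
\]
is a coframe of curvature $\kappa$. Almost everywhere, $\lambda\alpha\circ\theta^{-1}$ and $-\kappa\lambda^{-1}\beta\circ\theta^{-1}$ are complementary projections of rank one and of norm $\sqrt{1+H^{2}}$. They are orthogonal where $H=0$.
\end{lemma}
\begin{proof}
By (\ref{eq:pair}), $\theta\wedge\bar{\theta}=-\kappa(\alpha\wedge\bar{\beta}+\beta\wedge\bar{\alpha})=2i\kappa\,\Omega$, which gives (\ref{eq:coframe}). At almost every point $\alpha$ and $\beta$ have rank one, so $\alpha=X\xi$ and $\beta=Y\eta$ with $|X|=|Y|=1$ and $\xi,\eta$ real covectors. Since $X\bar{Y}\,\xi\wedge\eta=(H-i)\Omega$, the sine of the angle between the lines $\R X$ and $\R Y$ is $1/\sqrt{1+H^{2}}$. The two maps in the statement take values in these lines and add up to the identity. They are thus the projections onto each line along the other one, and their norm is the reciprocal of that sine.
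\end{proof}

\section{Developing a rough coframe}\label{sec:developing}
We write $S_{1}=\s^{2}\subset\R^{3}$ and $S_{-1}=\h^{2}\subset\R^{2,1}$. Let $\theta=\theta^{1}+i\theta^{2}$ be a coframe of curvature $\kappa$, written in a local frame of $L$. If $\kappa=-1$, we assume that $\theta$ is locally bounded. Equations (\ref{eq:coframe}) say exactly that
\[
	a=\begin{pmatrix} 0 & -\omega & \theta^{1}\\ \omega & 0 & \theta^{2}\\ -\kappa\theta^{1} & -\kappa\theta^{2} & 0\end{pmatrix}
\]
satisfies $da+a\wedge a=0$. By Theorem \ref{teo:pfaff} we can locally solve $dF=Fa$, with $F=(E_{1},E_{2},f)$ taking values in $\SO(3)$ or in $\SO_{0}(2,1)$. The last column is a map $f$ into $S_{\kappa}$. The first two define a unitary isomorphism $T:L\to f^{*}TS_{\kappa}$ by $T(x+iy)=xE_{1}+yE_{2}$. The system $dF=Fa$ means that $T$ is parallel and that
\[
	df=T\circ\theta \ .
\]
We call $(f,T)$, or just $f$, a \emph{development} of $\theta$. It is unique up to an orientation-preserving isometry of $S_{\kappa}$. Objects on $S_{\kappa}$ will carry a hat; for instance $\hat{\Omega}=-\kappa\,dA$. By (\ref{eq:coframe}) we have $f^{*}\hat{\Omega}=\Omega$. In particular, if $\kappa=1$, Theorem \ref{teo:stoilow} shows that $f$ is continuous and is a local homeomorphism outside a discrete set of branch points.

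Suppose that $f$ restricts to a homeomorphism between open sets $V$ and $\hat{V}$. By the change of variables formula, it sends the measure $|\Omega|$ to the area measure. Since $df$ is invertible almost everywhere, each measurable $L$-valued form $\gamma$ on $V$ has a \emph{transport} $\hat{\gamma}$, the $TS_{\kappa}$-valued form on $\hat{V}$ defined almost everywhere by $f^{*}\hat{\gamma}=T\gamma$. For example, the transport of $\theta$ is the identity $\hat{e}$.

\begin{lemma}\label{lm:transport}
If $\gamma$ and $\zeta=\dn\gamma$ lie in $L^{2}_{\loc}(V)$, then $\dn\hat{\gamma}=\hat{\zeta}$ on $\hat{V}$. Moreover,
\[
	|\hat{\gamma}|\circ f=|\gamma\circ\theta^{-1}| \qquad\text{and}\qquad |\hat{\zeta}|\circ f=|\zeta/\Omega| \ .
\]
\end{lemma}
\begin{proof}
The formulas for the norms follow from the definition. The determinant of $\theta$ is smooth and non-zero, so $\theta^{-1}\in L^{2}_{\loc}$, and $\hat{\gamma}$ and $\hat{\zeta}$ are locally integrable. The remaining claim is local. Choose unit frames of $L$ and $TS_{\kappa}$, with connection forms $\omega$ and $\hat{\omega}$. Then $T$ is the multiplication by a function $\tau\in W^{1,2}_{\loc}$ of modulus one, and $d\tau=i\tau(\omega-f^{*}\hat{\omega})$ because $T$ is parallel.

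Given $\hat{\psi}\in C^{\infty}_{c}(\hat{V})$, put $\psi=\tau\,(\hat{\psi}\circ f)$. This is a compactly supported $W^{1,2}$ function, so by density it can be used in (\ref{eq:weak}). We have
\[
	d\psi-i\psi\omega=\tau f^{*}(d\hat{\psi}-i\hat{\psi}\hat{\omega}) \ ,
\]
and (\ref{eq:weak}) becomes
\[
	\int_{V}f^{*}\big((d\hat{\psi}-i\hat{\psi}\hat{\omega})\wedge\hat{\gamma}\big)=-\int_{V}f^{*}(\hat{\psi}\,\hat{\zeta}) \ .
\]
The Jacobian of $f$ has constant sign, so we conclude by changing variables.
\end{proof}

Together with Lemma \ref{lm:lie} this gives the following. The point is that the norms do not depend on $\lambda$.

\begin{cor}\label{cor:transport}
Let $(\alpha,\beta)$ be an asymptotic pair and let $f:V\to\hat{V}$ be a homeomorphic development of $\lambda\alpha-\kappa\lambda^{-1}\beta$. Then the transports $\hat{\alpha}$ of $\lambda\alpha$ and $\hat{\beta}$ of $\lambda^{-1}\beta$ form an asymptotic pair on $\hat{V}$ with mean curvature $\hat{H}=H\circ f^{-1}$, and
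\[
	\hat{\alpha}-\kappa\hat{\beta}=\hat{e} \ , \qquad |\hat{\alpha}|^{2}=|\hat{\beta}|^{2}=1+\hat{H}^{2} \ .
\]
\end{cor}

\section{Finding a minimal surface}\label{sec:minimal}
We first check that the classical fact that a minimal surface in $\R^{3}$ cannot have constant negative curvature holds at our level of regularity.

\begin{prop}\label{prop:minimal}
There is no asymptotic pair with $H=0$ almost everywhere on a non-empty open set.
\end{prop}
\begin{proof}
Let $(\alpha,\beta)$ be such a pair. We develop the coframe $\alpha-\beta$ into $\s^{2}$ and restrict to a small open set on which the development is a homeomorphism. By Lemma \ref{lm:lie} and Corollary \ref{cor:transport}, $\hat{\alpha}$ and $-\hat{\beta}$ are complementary orthogonal projections and are closed. Hence $\hat{\alpha}+\hat{\beta}$ is a closed field of reflections.

Choose a conformal coordinate $z$ and the unit frame in which $\hat{e}=e^{u}dz$. Then $i\hat{\omega}=\partial u-\bar{\partial}u$, and $\hat{\alpha}+\hat{\beta}=q\,e^{u}d\bar{z}$ for a measurable function $q$ with $|q|=1$. We obtain
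\[
	0=\dn(q\,e^{u}d\bar{z})=e^{-u}\,\partial(q\,e^{2u})\wedge d\bar{z} \ .
\]
By Weyl's lemma, $\bar{q}e^{2u}$ is holomorphic: it is the Hopf differential. Its modulus is $e^{2u}$, so $u$ is harmonic. This is impossible, because $e^{2u}|dz|^{2}$ has curvature $1$.
\end{proof}

To an asymptotic pair we attach the function
\[
	\sigma=\frac{1}{1-iH} \ ,
\]
which satisfies $|\sigma|\leq1$ and $\bar{\sigma}(H-i)=-i$. Therefore
\begin{equation}\label{eq:sigma}
	\sigma\beta\wedge\overline{\sigma\beta}=0 \qquad\text{and}\qquad \alpha\wedge\overline{\sigma\beta}=-i\,\Omega \ .
\end{equation}
If $\sigma\beta$ were closed, $(\alpha,\sigma\beta)$ would be a pair with zero mean curvature. The main estimate says that $\sigma\beta$ is not even close to being closed.

\begin{prop}\label{prop:gap}
Let $D$ be a geodesic disc of radius $1/2$ in $\s^{2}$ or in $\h^{2}$. For every $E>0$ there is $\delta=\delta(E)>0$ with the following property. If $(\alpha,\beta)$ is an asymptotic pair for the Levi-Civita connection of $D$ and $\int_{D}(|\alpha|^{2}+|\beta|^{2})\leq E$, then
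\[
	\int_{D}|\sigma\beta-\gamma|^{2}+|\dn\gamma|^{2}\geq\delta
\]
for every $TD$-valued one-form $\gamma$ with $\gamma,\dn\gamma\in L^{2}(D)$.
\end{prop}
\begin{proof}
Otherwise there are pairs $(\alpha_{n},\beta_{n})$ satisfying the energy bound, and forms $\gamma_{n}$, such that $\sigma_{n}\beta_{n}-\gamma_{n}\to0$ and $\dn\gamma_{n}\to0$ in $L^{2}(D)$. Since $|\sigma_{n}|\leq1$, the sequences $\alpha_{n}$ and $\gamma_{n}$ are bounded in $L^{2}(D)$. Along a subsequence they converge weakly to forms $\alpha$ and $\gamma$, with $\dn\alpha=\dn\gamma=0$.

In a smooth unit frame over the closure of $D$, the differentials
\[
	d\alpha_{n}=-i\omega\wedge\alpha_{n} \qquad\text{and}\qquad d\gamma_{n}=\dn\gamma_{n}-i\omega\wedge\gamma_{n}
\]
are bounded in $L^{2}(D)$. By Lemma \ref{lm:divcurl}, applied to real and imaginary parts, the products $\alpha_{n}\wedge\bar{\alpha}_{n}$, $\gamma_{n}\wedge\bar{\gamma}_{n}$ and $\alpha_{n}\wedge\bar{\gamma}_{n}$ converge as distributions to the corresponding products of the limits. Replacing $\gamma_{n}$ with $\sigma_{n}\beta_{n}$ changes them by terms that tend to zero in $L^{1}(D)$. Thus (\ref{eq:pair}) and (\ref{eq:sigma}) give
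\[
	\alpha\wedge\bar{\alpha}=\gamma\wedge\bar{\gamma}=0 \ , \qquad \alpha\wedge\bar{\gamma}=-i\,\Omega \ .
\]
So $(\alpha,\gamma)$ is an asymptotic pair with $H=0$, against Proposition \ref{prop:minimal}.
\end{proof}

We will apply this to the pair $(\hat{\alpha},\hat{\beta})$ of Corollary \ref{cor:transport} and to the transport $\hat{\gamma}$ of $\gamma=\lambda^{-1}w\beta$, where $w$ is a Lipschitz approximation of $\sigma$. Since $\dn\gamma=\lambda^{-1}dw\wedge\beta$, Lemma \ref{lm:transport} gives
\begin{equation}\label{eq:error}
	\left(|\hat{\sigma}\hat{\beta}-\hat{\gamma}|^{2}+|\dn\hat{\gamma}|^{2}\right)\circ f=(1+H^{2})\,|\sigma-w|^{2}+\frac{1}{\lambda^{2}}\left|\frac{dw\wedge\beta}{\Omega}\right|^{2} \ .
\end{equation}
The right-hand side is made small on average by choosing first $w$ and then $\lambda$. It remains to find enough discs of radius $1/2$, uniformly in $\lambda$.

\section{Closed surfaces}\label{sec:closed}
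Theorem \ref{thmA} follows from an intrinsic statement.

\begin{teo}\label{teo:closed}
Let $\Sigma$ be a closed oriented surface of constant curvature $K\neq0$. There is no self-adjoint endomorphism $A\in L^{2}$ of $T\Sigma$ with $\dn A=0$ and $\det A=-1$.
\end{teo}
\begin{proof}
Suppose that $A$ exists, and let $(\alpha,\beta)$ be the pair of Lemma \ref{lm:pair}. Its mean curvature lies in $L^{2}(\Sigma)$. Let $m=|\Omega|$, a measure of total mass $m(\Sigma)=2\pi|\chi(\Sigma)|$. We write $\langle h\rangle$ for the average of a function $h$ with respect to $m$.

Fix $\lambda>0$. The local developments of $\lambda\alpha-\lambda^{-1}\beta$ are branched coverings onto open subsets of $\s^{2}$, and they differ by rotations. Hence they endow $\Sigma$ with a spherical metric $g_{\lambda}$ with area measure $m$ and finitely many cone points, of angles $2\pi k_{j}$ with $k_{j}\geq2$. By the Gauss--Bonnet formula,
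\[
	\sum_{j}k_{j}\leq2\sum_{j}(k_{j}-1)=2\left(\frac{m(\Sigma)}{2\pi}-\chi(\Sigma)\right)\leq\frac{2m(\Sigma)}{\pi} \ .
\]
A point at $g_{\lambda}$-distance at most $1/2$ from the cone points is joined to the nearest one by a geodesic that meets no other. Using polar coordinates at the cone points, we see that these points cover an area of at most $\sum_{j}k_{j}\pi/4\leq m(\Sigma)/2$. Let $\Sigma_{\lambda}$ be the set of the remaining points, so that
\begin{equation}\label{eq:half}
	m(\Sigma_{\lambda})\geq\tfrac{1}{2}m(\Sigma) \ .
\end{equation}

For $x\in\Sigma_{\lambda}$, the exponential map of $g_{\lambda}$ defines a local isometry $p_{x}:D\to\Sigma$ from the spherical disc of radius $1/2$, which avoids the cone points. It need not be injective. The geodesic flow preserves the Liouville measure wherever it is defined. Writing the inner integral in polar coordinates, we deduce that
\begin{equation}\label{eq:average}
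	\int_{\Sigma_{\lambda}}\left(\int_{D}h\circ p_{x}\,dA\right)dm(x)\leq\Area(D)\int_{\Sigma}h\,dm
\end{equation}
for every Borel function $h\geq0$.

Let $w$ be a smooth complex function on $\Sigma$. Let $h_{1}=2(1+H^{2})$ and let $h_{2}$ be the right-hand side of (\ref{eq:error}). Both are integrable. By (\ref{eq:average}), each of the two inequalities
\begin{equation}\label{eq:good}
	\int_{D}h_{j}\circ p_{x}\,dA\leq5\,\Area(D)\,\langle h_{j}\rangle \ , \qquad j=1,2 \ ,
\end{equation}
fails on a set of measure at most $m(\Sigma)/5$. By (\ref{eq:half}), both hold at some $x\in\Sigma_{\lambda}$.

Choosing the orientation of $p_{x}$ suitably, its local inverses are developments of $\lambda\alpha-\lambda^{-1}\beta$. The corresponding transports of $\lambda\alpha$, $\lambda^{-1}\beta$ and $\lambda^{-1}w\beta$ agree on overlaps, because $T=df\circ\theta^{-1}$ is determined by $f$. They define an asymptotic pair $(\hat{\alpha},\hat{\beta})$ and a form $\hat{\gamma}$ on the whole of $D$. By Corollary \ref{cor:transport} and (\ref{eq:good}),
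\[
	\int_{D}|\hat{\alpha}|^{2}+|\hat{\beta}|^{2}\leq E:=5\,\Area(D)\,\langle h_{1}\rangle \ ,
\]
and $E$ depends neither on $\lambda$ nor on $w$. Proposition \ref{prop:gap}, together with (\ref{eq:error}) and (\ref{eq:good}), yields
\[
	\frac{\delta(E)}{5\,\Area(D)}\leq\big\langle(1+H^{2})|\sigma-w|^{2}\big\rangle+\frac{1}{\lambda^{2}}\left\langle\left|\frac{dw\wedge\beta}{\Omega}\right|^{2}\right\rangle \ .
\]
Letting $\lambda\to\infty$, we find that $\sigma$ lies at a positive distance from the smooth functions in $L^{2}((1+H^{2})m)$. This is absurd, because $\sigma$ is bounded and $(1+H^{2})m$ is a finite Borel measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Pass to a finite cover as in Section \ref{subsec:immersions}. By (\ref{eq:GC}), the endomorphism $A=B/\sqrt{c-K}$ is self-adjoint, closed, square-integrable and of determinant $-1$. Theorem \ref{teo:closed} forces $K=0$.
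\end{proof}

\begin{remark}
Only Equations (\ref{eq:GC}) were used. Hence Theorem \ref{thmA} also holds for immersions of $\tilde{\Sigma}$ that are equivariant under an arbitrary representation of $\pi_{1}(\Sigma)$, discrete or not.
\end{remark}

\section{Stationary immersions of the hyperbolic plane}\label{sec:stationary}
Fix $o\in\h^{2}$ and a unit vector $v_{0}$ at $o$. We represent each element of $\M_{\Lambda}$ by the \emph{normalised} immersion $\rho$, for which $\rho(o)=0$ and $d\rho$ sends $v_{0}$ and $iv_{0}$ to the first two coordinate vectors. For $h\in G$, we let $\rho\cdot h$ be the normalisation of $\rho\circ h$. With the topology of locally uniform convergence, $\M_{\Lambda}$ is a compact metrisable space. Convergence in $\M_{\Lambda}$ implies local $C^{1}$ convergence, and weak-$*$ convergence of the shape operators in $L^{\infty}$.

By Lemma \ref{lm:pair}, each $\rho\in\M_{\Lambda}$ gives an asymptotic pair on $\h^{2}$ with $\alpha+\beta=e$ and $|H|\leq\Lambda$. We can no longer count branch points with the Gauss--Bonnet formula, so we develop into $\h^{2}$, where there are none.

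\begin{lemma}\label{lm:homeo}
Let $(\alpha,\beta)$ be an asymptotic pair on $\h^{2}$ with $\alpha+\beta=e$ and $|H|\leq\Lambda$. For every $\lambda\geq1$, the development of $\lambda\alpha+\lambda^{-1}\beta$ is an area-preserving bi-Lipschitz homeomorphism of $\h^{2}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:lie}, $|\alpha|=|\beta|\leq\sqrt{1+\Lambda^{2}}$. The coframe $\theta=\lambda\alpha+\lambda^{-1}\beta$ is therefore bounded, and it has a development $(f,T)$ on the whole of $\h^{2}$, with $f$ Lipschitz and $T$ continuous.

There is $\lambda_{0}>1$, depending only on $\Lambda$, such that $|\theta-e|\leq1/2$ when $\lambda\leq\lambda_{0}$. Assume first that this is the case. In normal coordinates at $x$ and $f(x)$, the differential $df=T\circ\theta$ is then within $2/3$ of a fixed rotation, almost everywhere on a small disc. So $f$ is a locally bi-Lipschitz local homeomorphism. Its local inverses are locally $2$-Lipschitz, since $\theta^{-1}$ has operator norm at most $2$. As $\h^{2}$ is complete, rectifiable paths can be lifted. Thus $f$ is a covering map, and hence a bi-Lipschitz homeomorphism.

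In general, write $\lambda=\lambda_{1}^{k}$ with $1\leq\lambda_{1}\leq\lambda_{0}$. By Corollary \ref{cor:transport}, the transport of $(\lambda_{1}\alpha,\lambda_{1}^{-1}\beta)$ satisfies the hypotheses of the lemma with the same $\Lambda$. We can thus repeat the construction $k$ times. The composition of the $k$ maps and of the $k$ bundle isomorphisms is a development of $\lambda\alpha+\lambda^{-1}\beta$, and we conclude by uniqueness. The area is preserved because $f^{*}\hat{\Omega}=\Omega$.
\end{proof}

Let $f_{\lambda}^{\rho}$ be this homeomorphism for the pair of $\rho$, and put
\[
	d_{\lambda}^{\rho}(x,y)=d_{\h^{2}}\big(f^{\rho}_{\lambda}(x),f^{\rho}_{\lambda}(y)\big) \ .
\]
By uniqueness of the development, $d_{\lambda}^{\rho\cdot h}(x,y)=d_{\lambda}^{\rho}(hx,hy)$ for $h\in G$. Moreover, $d^{\rho}_{\lambda}(x,y)$ is continuous in $(\rho,x,y)$. Indeed, if $\rho_{n}\to\rho$, the matrices $a_{n}$ of Section \ref{sec:developing} converge weakly-$*$ on compact sets, since they are affine in the shape operator. The solutions with $F_{n}(o)=\mathrm{Id}$ are equi-Lipschitz on compact sets, and each of their uniform limits solves $dF=Fa$.

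The averaging in the next proof is the mass transport principle in the hyperbolic plane (\cite{BS}).

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\nu$ is an invariant probability measure. Define $H_{\rho}(x)$ at every point as the upper limit, for $k\to\infty$, of the averages of the mean curvature of $\rho$ over the discs of radius $1/k$ centred at $x$. This is a Borel function of $(\rho,x)$ with $H_{\rho\cdot h}=H_{\rho}\circ h$, and it agrees with the mean curvature almost everywhere. Let $\sigma_{\rho}=1/(1-iH_{\rho})$.

Fix $s\in(0,1)$ and let $w_{\rho}(x)$ be the average of $\sigma_{\rho}$ over the disc of radius $s$ centred at $x$. Since $|\sigma_{\rho}|\leq1$, the function $w_{\rho}$ is Lipschitz with a constant that depends only on $s$. Put $u_{\rho}=|\sigma_{\rho}-w_{\rho}|^{2}$.

Let $D$ be the hyperbolic disc of radius $1/2$ centred at $f_{\lambda}^{\rho}(o)$. On $D$, the transport of $(\lambda\alpha,\lambda^{-1}\beta)$ has energy at most $E=2(1+\Lambda^{2})\Area(D)$. By Proposition \ref{prop:gap} and (\ref{eq:error}),
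\[
	\delta(E)\leq(1+\Lambda^{2})\int_{\{y\,:\,d^{\rho}_{\lambda}(o,y)<1/2\}}u_{\rho}(y)\,dy+\frac{C(s,\Lambda)}{\lambda^{2}} \ .
\]
Choose $\lambda$, depending on $s$ but not on $\rho$, so that the last term is at most $\delta(E)/2$. Then the function
\[
	k(x,y)=\int_{\M_{\Lambda}}\mathbf{1}_{\{d^{\rho}_{\lambda}(x,y)<1/2\}}\,u_{\rho}(y)\,d\nu(\rho)
\]
satisfies $\int_{\h^{2}}k(o,y)\,dy\geq\delta'$, where $\delta'=\delta(E)/(2+2\Lambda^{2})$ does not depend on $s$.

The invariance of $\nu$ gives $k(hx,hy)=k(x,y)$ for all $h\in G$. Any two points are exchanged by a rotation, so $k$ is symmetric. Since $f^{\rho}_{\lambda}$ preserves the area, we obtain
\[
	\delta'\leq\int_{\h^{2}}k(y,o)\,dy=\Area(D)\int_{\M_{\Lambda}}u_{\rho}(o)\,d\nu(\rho)=\int_{\M_{\Lambda}}\int_{D_{o}}u_{\rho}(y)\,dy\,d\nu(\rho) \ .
\]
Here $D_{o}$ is the disc of radius $1/2$ centred at $o$, and the last equality uses the invariance once more. The right-hand side no longer involves $\lambda$. For each $\rho$, the inner integral tends to $0$ as $s\to0$ by Lebesgue's differentiation theorem, and $u_{\rho}\leq4$. Dominated convergence gives a contradiction.
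\end{proof}

\section{Application to periodic and embedded surfaces}\label{sec:application}
We prove Theorem \ref{thmC} by looking at a sequence of counterexamples from a random base point, as in the theory of unimodular random manifolds (\cite{AB}).

Let $\Sigma$ be as in Theorem \ref{thmC}, with the conventions of Section \ref{subsec:immersions}, and let $\tilde{r}:\tilde{\Sigma}\to\R^{3}$ be the lifted immersion. Given a vector $v$ in the unit tangent bundle $U\Sigma$, choose a lift $\tilde{v}$ based at $\tilde{x}\in\tilde{\Sigma}$. Let $I:T_{o}\h^{2}\to T_{\tilde{x}}\tilde{\Sigma}$ be the orientation-preserving isometry with $I(v_{0})=\tilde{v}$. We denote by $\Theta(v)$ the normalisation of
\[
	\tilde{r}\circ\exp_{\tilde{x}}\circ\,I\circ\exp_{o}^{-1}:\h^{2}\to\R^{3} \ ,
\]
and we put $J_{R}(v)=\int_{B(\tilde{x},R)}|K+1|\,dA$. Neither depends on the lift. Since $|K|\leq\Lambda^{2}$, the Jacobi equation shows that the maps $\Theta(v)$ are equi-Lipschitz on compact sets. They thus lie in a compact subset of $C^{0}_{\loc}(\h^{2},\R^{3})$ that depends only on $\Lambda$.

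We call $h\in G$ \emph{elementary} if it is a rotation about $o$ or a translation along the geodesic tangent to $v_{0}$. Such elements generate $G$. They act on $U\Sigma$ by rotating the fibres and by the geodesic flow, respectively, and we write $v\cdot h$ for this action.

\begin{lemma}\label{lm:limit}
Let $\Sigma_{n}$ be surfaces as above and let $v_{n}\in U\Sigma_{n}$ satisfy $J_{R}(v_{n})\to0$ for every $R$. Then there are a subsequence and $\rho\in\M_{\Lambda}$ such that $\Theta(v_{n}\cdot h)\to\rho\cdot h$ for every elementary $h$.
\end{lemma}
\begin{proof}
The conjugate radius of $\tilde{\Sigma}_{n}$ is at least $\pi/\Lambda$. Geodesics are sent by $\tilde{r}_{n}$ to space curves with $\Lambda$-Lipschitz unit tangent: this is clear for almost every geodesic, and follows for all by continuity. If such a curve is shorter than $\pi/\Lambda$, its tangent makes an acute angle with the tangent at the midpoint, so the curve cannot close up. Hence the injectivity radius of $\tilde{\Sigma}_{n}$ is at least $\pi/(2\Lambda)$.

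Complete pointed surfaces with bounded curvature and injectivity radius bounded below subconverge in the pointed $C^{1,1/2}$ topology, and weakly in $W^{2,p}$ in harmonic coordinates for all finite $p$ (\cite{And}). Let $(\Sigma_{\infty},v_{\infty})$ be such a limit of $(\tilde{\Sigma}_{n},\tilde{v}_{n})$. As $J_{R}(v_{n})\to0$, the limit metric solves $\mathrm{Ric}=-g$ weakly in harmonic coordinates. By elliptic regularity, $\Sigma_{\infty}$ is a smooth complete hyperbolic surface.

Read on $\Sigma_{\infty}$, the Christoffel symbols converge locally uniformly, and $|\nabla d\tilde{r}_{n}(X,X)|\leq\Lambda|X|^{2}$. Up to rigid motions and a subsequence, $\tilde{r}_{n}$ therefore converges in $C^{1}_{\loc}$ to a $C^{1,1}$ isometric immersion $r_{\infty}$ that satisfies the same bound. Geodesics with converging initial data converge in $C^{1}$ on bounded intervals, because the limiting geodesic equation has unique solutions. Let $\Pi:\h^{2}\to\Sigma_{\infty}$ be the orientation-preserving Riemannian covering with $d\Pi(v_{0})=v_{\infty}$. It commutes with the exponential maps, so $\rho=r_{\infty}\circ\Pi$ has the required property.
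\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The inequality for a finite cover implies the one for the surface, so the conventions of Section \ref{subsec:immersions} cause no loss of generality. If the theorem fails for some $\Lambda$, there are surfaces $\Sigma_{n}$ and functions $\varphi_{n}\geq0$ with
\[
	\int\varphi_{n}=1 \ , \qquad \epsilon_{n}:=\int|\nabla\varphi_{n}|+\int|K+1|\varphi_{n}\longrightarrow0 \ .
\]
Let $P_{n}$ be the probability measure on $U\Sigma_{n}$ with density $\varphi_{n}/2\pi$ with respect to the Liouville measure. It is invariant under rotations of the fibres. The geodesic flow preserves the Liouville measure, so at time $t$ it moves $P_{n}$ by at most $|t|\epsilon_{n}$ in total variation.

In polar coordinates, $J_{R}(v)$ is bounded by a constant $C(R,\Lambda)$ times the average of $|K+1|$ along the geodesics of length $R$ issuing from the base point of $v$. Therefore
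\[
	\int J_{R}\,dP_{n}\leq C(R,\Lambda)\big(\epsilon_{n}+(1+\Lambda^{2})R\,\epsilon_{n}\big)\longrightarrow0 \ .
\]
We can thus find $R_{n}\to\infty$ and sets $\mathcal{G}_{n}\subset U\Sigma_{n}$ with $P_{n}(\mathcal{G}_{n})\to1$ and $\sup_{\mathcal{G}_{n}}J_{R_{n}}\to0$.

Along a subsequence, $\Theta_{*}P_{n}$ converges weakly to a probability measure $\nu$. Fix an elementary $h$ and consider a subsequential limit of the laws of $(\Theta(v),\Theta(v\cdot h))$ under $P_{n}$. Both its marginals equal $\nu$, by the bound on the total variation. Every point of its support is a subsequential limit of points $(\Theta(v_{n}),\Theta(v_{n}\cdot h))$ with $v_{n}\in\mathcal{G}_{n}$. By Lemma \ref{lm:limit}, such a point has the form $(\rho,\rho\cdot h)$ with $\rho\in\M_{\Lambda}$. Hence $\nu$ is carried by $\M_{\Lambda}$ and is invariant under $h$. It is then invariant under $G$, which contradicts Theorem \ref{thmB}.
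\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Rescale the torus so that $\overline{K}=-1$, and apply Theorem \ref{thmC} with $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $r:\Sigma\to\R^{3}$ be such an embedding, with principal curvatures in $[-\Lambda,\Lambda]$. Let $V(R)$ be the area of the intrinsic ball of radius $R$ about a point $x_{0}$. Theorem \ref{thmC}, applied to $\varphi=\max\{0,\min\{1,R+1-d(x_{0},\cdot)\}\}$, gives
\[
	V(R+1)\geq(1+\epsilon)\,V(R) \ ,
\]
so $V$ grows exponentially.

By assumption, the map $(x,t)\mapsto r(x)+tN(x)$ is injective on $\Sigma\times(-t_{0},t_{0})$ for some $t_{0}>0$, which we can take smaller than $1/(2\Lambda)$. This map is locally Lipschitz, and its Jacobian is at least $1/4$. It sends $B(x_{0},R)\times(-t_{0},t_{0})$ into a Euclidean ball of radius $R+t_{0}$. The area formula then gives
\[
	\frac{t_{0}}{2}\,V(R)\leq\frac{4\pi}{3}(R+t_{0})^{3} \ ,
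\]
which is a contradiction for large $R$.
\end{proof}

\end{document}
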